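# Arbitrary Quantum Hall sequences in quasi-1D conductors

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine which sequences of Hall plateaus can occur in the Quantized Nesting Model at weak coupling. A finite sequence of integers without immediate repetitions is the beginning of the cascade of some Fermi surface if and only if it starts with 0. The ratios of the transition fields can be prescribed to any accuracy. Sign reversals are therefore not restricted to even phases. Any block of plateaus can also be inserted in the cascade of the standard dispersion, by a modification which is arbitrarily small in the Hölder norm $C^{1,\beta}$, $\beta<1$. This is sharp: after a $C^2$-small modification, all low-field plateaus remain positive. When nesting is spoiled by even harmonics only, the best possible nesting amplitude is 0.791 for an odd phase and 1 for an even phase, whatever the sign.

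*keywords:* Hall effect, Magnetic phase transitions, Spin density waves, Fermi surface nesting, Organic conductors, Bechgaard salts

## 1. Introduction

In a magnetic field, several Bechgaard salts (TMTSF)$_2$X go through a cascade of Field Induced Spin Density Wave (FISDW) phases. The Quantized Nesting Model attributes this cascade to the imperfect nesting of their open Fermi surface [1,2]. Each phase has a wave vector $Q_\parallel=2k_F+NG$, with $G$ proportional to the field. Its low-temperature Hall conductance is $\sigma_{xy}=2Ne^2/h$ per layer [3,4].

The Hall number $N$ usually runs through $0,1,2,\dots$ as the field decreases, but negative plateaus are also observed [5–7]. Zanchi and Montambaux obtained such plateaus from two additional harmonics in the transverse dispersion [8,9]. They concluded that only even phases can be reversed, and that the negative phases are the less stable ones.

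In this paper we solve the inverse problem: which cascades can a Fermi surface produce? Section 2 recalls the model. Section 3 shows that parity limits the stability of a phase but not its sign. Section 4 proves that every cascade starting with $N=0$ can be realized. Section 5 finds how slight a modification of a given Fermi surface can be, and still produce arbitrary reversals.

## 2. The Quantized Nesting Model

We set $\hbar=k_B=1$. The metallic phase is described by

$$\mathcal H=v_F(|k_x|-k_F)+t(k_yb),\qquad t(p)=-2t_b\cos p-2t_b'\cos2p-2t_3\cos3p-\dots\tag{1}$$

A *dispersion* is an even, $2\pi$-periodic, $C^1$ function $t$ of zero mean. The *standard* dispersion contains only $t_b$ and $t_b'$, with $t_b>4t_b'>0$.

Put $G=eHb$, $\omega=v_FG$, $u=1/\omega$, $y=Q_\perp b/2$ and $W(p)=\int_0^pt$. The susceptibility is [2,9]

$$\chi_0(\mathbf Q)=\sum_nI_n^2(y)\,\chi_0^{1D}(Q_\parallel-nG),\qquad I_n(y)=\big\langle e^{i[np+u\Phi_y(p)]}\big\rangle,\tag{2}$$

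where $\langle\cdot\rangle$ is the average over $p$ and

$$\Phi_y(p)=W(y+p)-W(y-p),\qquad E_y(p)=\Phi_y'(p)=t(y+p)+t(y-p).$$

The $I_n$ are real. Their moduli are invariant under $y\to-y$ and $y\to y+\pi$. With $\|\cdot\|$ the sup norm, Parseval's identity gives

$$\sum_nI_n^2=1,\qquad\sum_nn^2I_n^2\le4u^2\|t\|^2.\tag{3}$$

A change $\delta t$ of the dispersion changes every $I_n$ by at most

$$|\delta I_n|\le2\pi u\|\delta t\|.\tag{4}$$

The phase which forms is the one with the strongest logarithmic divergence of $\chi_0$ [9,10]. We therefore define the *nesting amplitudes*

$$A_N(u)=\max_y|I_N(y)|,$$

and call *Hall number* an integer $N$ which maximizes $A_N$. By (3), for bounded $u$ only finitely many $N$ compete, and $A=\max_NA_N$ is bounded below.

This criterion is exact at weak coupling. Let $T_0$ be the transition temperature that the interaction would give for perfect nesting.

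**Lemma 1.** *Fix $t$ and let $T_0\to0$. Uniformly for bounded $u$, the Stoner instability occurs at $Q_\parallel=2k_F+NG+O(T_c/v_F)$ with $A_N=A-o(1)$, and*

$$A^2\ln(\omega/T_c)=\ln(\omega/T_0)+O(1).\tag{5}$$

*Proof.* With $x=v_F(Q_\parallel-2k_F)$, the Stoner criterion is

$$\min_{x,y}\sum_nI_n^2L_T(x-n\omega)=\ln T_0,\qquad L_T(x)=\ln T+\mathrm{Re}\,\psi\Big(\frac12+\frac{ix}{4\pi T}\Big)-\psi\Big(\frac12\Big),$$

where $\psi$ is the digamma function. One has $L_T(x)=\ln\max(T,|x|)+O(1)$, so for small $T_0$ there is no solution with $T\ge\omega$.

Let $T<\omega$ and let $N$ be the integer nearest to $x/\omega$. The sum is at least

$$\ln\omega-I_N^2\ln\frac{\omega}{\max(T,|x-N\omega|)}-C.$$

For the maximizing $N$ and $y$, and $x=N\omega$, it is at most $\ln\omega-A^2\ln(\omega/T)+C$, because $\sum_{n\ne N}I_n^2\ln|n-N|$ is bounded by (3). Comparing the two bounds gives all the statements. ∎

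We shall use van der Corput's lemma [11]. If $\varphi$ is real and $|\varphi^{(k)}|\ge\mu$ on an interval, with $k\ge2$, then

$$\Big|\int we^{i\varphi}\,dp\Big|\le C_k\,\mu^{-1/k}\Big(\|w\|+\int|w'|\Big).\tag{6}$$

For $k=1$, integration by parts gives the same bound with an extra factor $1+\mu^{-1}\int|\varphi''|$.

Take $g(p)=\sin p$ or $g(p)=p+p^3$. In both cases $|g''|+|g'''|$ is bounded below. Hence, on any subinterval of $[-\pi,\pi]$, for any real $N$ and $|a|\ge1$,

$$\Big|\int w\,e^{i(Np+ag)}dp\Big|\le C|a|^{-1/3}\Big(\|w\|+\int|w'|\Big).\tag{7}$$

For $w=1$, the same integral is $O(1/|N|)$ when $|N|$ exceeds a fixed multiple of $1+|a|$.

## 3. The odd "negative" phases

The sequences $1,2,-2,3,4,5,6,7$ and $1,2,-2,4,-4,5,6$ have been identified in (TMTSF)$_2$PF$_6$ [7,6,9]. With harmonics $t_3$ and $t_4$, Zanchi and Montambaux found numerically $1,2,-2,3,4,-4,5$. Dupuis and Yakovenko obtained $-2$ and $-4$ from umklapp scattering [12]. In both theories the reversed phases lie on the line $Q_\perp=\pi/b$, where the odd $I_N$ vanish. Several coexisting order parameters [4,13] and anion potentials [14] have also been studied, but they are not needed here.

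The argument for the parity rule says nothing about reversed phases away from this line. To study them, we add arbitrary even harmonics to a perfectly nested band:

$$t(p)=-2t_b\cos p+\frac1{2u_0}\,\theta'\Big(p-\frac\pi2\Big).\tag{8}$$

Here $\theta$ is an odd, $\pi$-periodic trigonometric polynomial, and $1/u_0$ sets the field scale. With $z=y-\pi/2$, $v=u/u_0$ and $a=4t_bu\sin z$, one has exactly

$$I_N=\Big\langle\exp i\Big[Np+a\sin p+\frac v2\big(\theta(p+z)+\theta(p-z)\big)\Big]\Big\rangle.\tag{9}$$

We compare this with

$$K_N(a,v)=\big\langle\exp i[Np+a\sin p+v\theta(p)]\big\rangle.\tag{10}$$

Fix $\theta$, keep $v$ in a compact subset of $(0,\infty)$, and let $t_bu_0\to\infty$. For large $|a|$, both (9) and (10) are small by (7). For bounded $a$, both $z$ and $\partial_vz$ tend to zero. Therefore

$$I_N-K_N\to0\quad\text{uniformly in }N,\ y,\ v.\tag{11}$$

For bounded $a$, the derivative $\partial_v(I_N-K_N)$, taken at fixed $a$, also tends to zero.

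Define

$$S=\max_{a\ge0}\big\langle|\sin(a\sin p)|\big\rangle\simeq0.791.$$

For $a\le\pi$ this average is the Struve function $\mathbf H_0(a)$, whose maximum is at $a_*\simeq1.98$. For $a>\pi$, Schwarz's inequality bounds it by $[(1-J_0(2a))/2]^{1/2}$. The tabulated values [15] show that this is below $0.7906$, whereas $\mathbf H_0(2)>0.7908$.

**Theorem 1.** *(a) For every dispersion (8), every field and every odd $N$, one has $A_N\le S$.*

*(b) Let $N_1,\dots,N_m$ be any integers and $\delta>0$. There are a dispersion (8) and fields $H_1>\dots>H_m$ such that the Hall number at $H_j$ is $N_j$. Its amplitude exceeds $S-\delta$ if $N_j$ is odd, and $1-\delta$ if $N_j$ is even.*

*Proof.* Average (9) with its image under $p\to p+\pi$. This replaces $e^{ia\sin p}$ by $i\sin(a\sin p)$ for odd $N$, and by $\cos(a\sin p)$ for even $N$. Part (a) follows. The same replacement holds in (10).

For (b), first take one integer $N$. On $(0,\pi/2)$ let $\theta_N=-Np$ if $N$ is even, and $\theta_N=-Np-\pi/2$ if $N$ is odd. Extend it as an odd $\pi$-periodic function. Then

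$$e^{i\theta_N}=e^{-iNp}\quad(N\text{ even}),\qquad e^{i\theta_N}=-i\,\mathrm{sign}(\sin p)\,e^{-iNp}\quad(N\text{ odd}).$$

At $v=1$ this gives $K_N(0,1)=1$ in the first case and $K_N(a_*,1)=S$ in the second. For $N'\ne N$, $|K_{N'}|$ has the form $|\langle r(p)e^{i(N'-N)p}\rangle|$ with $r$ real and $|r|\le1$. It is thus at most $\langle|\cos p|\rangle=2/\pi<S$.

To combine several integers, take a large number $M$ and put $\theta^{(1)}=\theta_{N_1}$. On $(0,\pi/2)$, let $\theta^{(j)}(p)$ be the point of $\theta_{N_j}(p)+2\pi\mathbb Z$ nearest to $M\theta^{(j-1)}(p)$, and extend it by symmetry. Since $|\theta^{(j)}-M\theta^{(j-1)}|\le\pi$,

$$|M^{j-m}\theta^{(m)}-\theta^{(j)}|\le\frac{\pi}{M-1}.$$

So at $v=M^{j-m}$ the single function $\theta^{(m)}$ reproduces all the amplitudes of $\theta_{N_j}$, within $\pi/(M-1)$. Replace $\theta^{(m)}$ by a Fejér mean close to it in $L^1$, and apply (11). ∎

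Thus $N=-1$ can follow $N=1$ in the same cascade, both with nearly optimal amplitude. By (5), $T_c/\omega$ scales as $(T_0/\omega)^{1/A^2}$. For odd phases this exponent is at least $1/S^2\simeq1.60$. For even phases it can be arbitrarily close to 1. Neither limit depends on the sign of $N$.

## 4. Arbitrary sequences of sign reversals

Theorem 1 leaves the cascade between the chosen fields undetermined. We now control all of it.

Fix $N_0=0$, integers $N_1,\dots,N_m$, and numbers $0<v_1<\dots<v_{m+1}$. Take $\varepsilon>0$ so small that the *windows* $V_j=(v_j-\varepsilon,v_j+\varepsilon)$, $1\le j\le m$, have disjoint closures inside $(0,v_{m+1})$.

**Theorem 2.** *Every cascade starts at high field with $N=0$. Conversely, suppose that $N_j\neq N_{j-1}$ for all $j$. There is a trigonometric polynomial $\theta$ such that, for all large $t_bu_0$, the dispersion (8) has the following cascade. As $v$ increases from $0$ to $v_{m+1}$, the Hall number takes exactly the values $N_0,N_1,\dots,N_m$, in this order, with one transition in each window $V_j$.*

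In particular, both experimental sequences above occur exactly, and so does $0,1,2,-3,4,-1$. At fixed $t_b$, the added harmonics tend to zero as $u_0\to\infty$.

The difficulty is that $\theta$ enters only through the phase factor $e^{iv\theta}$, which must be right at all fields at once. We borrow the pseudorandom encoding used for phase-only holograms by Cohn and Liang [16]: a random phase is chosen whose *mean* phase factor has a desired value. Here the whole probability law of the phase is designed, so that its characteristic function has the desired dependence on the field. As in angular multiplexing of holograms, each plateau is stored at its own transverse wave vector.

### The encoding

We treat two cases together. The second is needed in Section 5.

- **(I)** $D=[-\pi,\pi]$, $g=\sin p$, and $\theta$ is an odd $\pi$-periodic trigonometric polynomial.
- **(II)** $D=[-\ell,\ell]$ with $\ell<1$, $g=p+p^3$, and $\theta$ is odd, smooth and supported inside $D$.

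Let $K_N(a,v)$ be the average over $D$ of $\exp i[Np+ag+v\theta]$, and let $\Psi_N(a)$ be its value for $\theta=0$. Both are real.

By (7) and the remark after it, $\Psi_n(a)\to0$ as $|n|+|a|\to\infty$. Also $|\Psi_n(a)|=1$ only if $np+ag$ is constant, that is, if $n=a=0$. Hence

$$\kappa=\sup_{n\ne0,\;a}|\Psi_n(a)|<1.$$

For $1\le j\le m$, choose a smooth function $h_j$ with compact support in $(0,\infty)$, as follows. It vanishes to the left of $V_j$, rises to 1 with $h_j'>0$ in $V_j$, and stays equal to 1 up to $V_{j+1}$. It then falls with $h_j'<0$ in $V_{j+1}$ and vanishes afterwards. The last one, $h_m$, stays equal to 1 up to $v_{m+1}$. Define the weights

$$c_0(v)=(1-v/v_1)_+^2,\qquad c_j(v)=\eta h_j(v).$$

On $[0,v_{m+1}]$, the largest weight $c(v)=\max_jc_j(v)$ is at least some $c_*>0$.

**Lemma 2.** *There is $\eta>0$ such that, for every $\delta>0$, one can find $\Lambda>0$ and $\theta$ with the following property. Let $k\Lambda$ be the point nearest to $a$ among $-m\Lambda,\dots,m\Lambda$, and let $j=|k|$. Then for all $N$, all $a$ and $0\le v\le v_{m+1}$,*

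$$K_N(a,v)=\pm\,c_j(v)\,\Psi_{N-N_j}(a-k\Lambda)+R,\qquad|R|\le\delta.\tag{12}$$

*The sign depends only on $k$, and $|\partial_vR|\le\delta$ in the windows.*

*Proof. Step 1: the target.* Put

$$f(p,v)=c_0(v)+\sum_{j=1}^mc_j(v)f_j(p),\qquad f_j=e^{-iN_jp}\big[e^{-ij\Lambda g}+(-1)^{N_j}e^{ij\Lambda g}\big].$$

One has $|f_j|\le2$ and $f_j(-p)=\overline{f_j(p)}$. In case (I), $f_j$ is $\pi$-periodic.

If $e^{iv\theta}$ is replaced by $f$, then $K_N$ becomes

$$\sum_{k=-m}^m\pm\,c_{|k|}(v)\,\Psi_{N-N_{|k|}}(a-k\Lambda).$$

By (7), all terms but the nearest are $O(\Lambda^{-1/3})$, and so are their $v$-derivatives. Thus $f$ satisfies (12) for large $\Lambda$.

*Step 2: the target is a characteristic function.* The function

$$\rho(x)=\frac{2v_1}{\pi}\,\frac{\xi-\sin\xi}{\xi^3},\qquad\xi=v_1x,$$

satisfies $\int\rho\,e^{ivx}dx=c_0(|v|)$, and $\rho(x)\ge C^{-1}(1+x^2)^{-1}$. The transforms $\hat h_j(x)=(2\pi)^{-1}\int_0^\infty h_j(v)e^{-ivx}dv$ decay faster than any power. Hence

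$$\rho_p(x)=\rho(x)+2\eta\,\mathrm{Re}\sum_jf_j(p)\hat h_j(x)$$

is positive for a small $\eta$ which does not depend on $\Lambda$ or $\delta$. Since $h_j$ vanishes for $v\le0$,

$$\int\rho_p(x)e^{ivx}dx=f(p,v)\qquad(v\ge0).$$

In particular, $\rho_p$ is a probability density.

Multiply $\rho_p$ by $(1-|x|/B)_+$ and place the lost mass at $x=0$. This convolves the characteristic function with a Fejér kernel and adds a constant which vanishes as $B\to\infty$. The characteristic function is Lipschitz, and it is $C^1$ away from $v=0$. For large $B$, it therefore changes arbitrarily little, uniformly in $p$ and $v$. The same holds for its derivative in the windows. We fix such a $B$.

*Step 3: a random dispersion.* Divide $[0,\pi/2]$ in case (I), or $[0,\ell]$ in case (II), into $M$ equal cells. On each cell let $\theta$ be a constant, drawn independently from the truncated law at the midpoint. Extend $\theta$ as an odd function, $\pi$-periodic in case (I).

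The target $f$ has the corresponding symmetries. So, for large $M$, the expectation of $e^{iv\theta(p)}$ is uniformly close to $f(p,v)$, and its $v$-derivative is close to $\partial_vf$ in the windows. It remains to show that some realization of $K_N$ and $\partial_vK_N$ is close to its expectation everywhere.

If $|a|>M^6$ or $|N|>M^7$, each cell contributes $O(M^{-2})$, by (7) and the remark after it. Both quantities are then $O(1/M)$ for every realization.

In the remaining region, $K_N$ and $\partial_vK_N$ are Lipschitz in $(a,v)$, with constants independent of $M$ and $N$. It suffices to control them on a grid of mesh $1/M$, which gives $O(M^{15})$ triples $(N,a,v)$.

At each triple, either quantity is a sum of $M$ independent real terms bounded by $(1+B)/M$. By Hoeffding's inequality [17], a deviation larger than $\delta'$ has probability at most

$$2\exp\big[-M\delta'^2/2(1+B)^2\big].$$

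The sum of these probabilities over the grid tends to zero, so a suitable realization exists.

*Step 4: smoothing.* Approximate this step function in $L^1$ by a function of class (I) or (II), still bounded by $B$. The changes of $K_N$ and $\partial_vK_N$ are bounded by a constant times the $L^1$ error, uniformly in $N$ and $a$. Taking the errors in all four steps small enough proves the lemma. ∎

Equation (12) has the following consequence for $\tilde A_N=\sup_a|K_N|$:

$$\tilde A_{N_j}\ge c_j-\delta,\qquad\tilde A_N\le\delta+\max\Big(\kappa c,\ \max_{j:\,N_j=N}c_j\Big).\tag{13}$$

Take $4\delta<(1-\kappa)c_*$. Then (13) gives the selection rule:

$$\text{every maximizer of }\tilde A_N\text{ is an }N_j\text{ with }c_j(v)\ge c(v)-2\delta>0.\tag{14}$$

Outside the windows only one weight is nonzero. In $V_j$ only $c_{j-1}$ and $c_j$ can be nonzero.

### Proof of Theorem 2

As $u\to0$, (2) gives $I_0\to1$ and $I_N\to0$ for $N\ne0$, uniformly in $y$ and $N$. This proves the first statement.

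For the converse, take $\theta$ from case (I) of Lemma 2. Equation (9) gives $A_0\ge1-v\|\theta\|$, and $A_N\le\kappa+v\|\theta\|$ for $N\ne0$. The Hall number is therefore 0 for $v$ below some $v_{\min}>0$, independent of $t_bu_0$.

For $v\ge v_{\min}$ we use (11). After enlarging $\delta$ by a fixed factor, (12)–(14) hold for the true amplitudes when $t_bu_0$ is large. The derivative bound holds on any fixed bounded range of $a$. By (7), one such range contains all the maxima that matter.

It remains to exclude multiple transitions in $V_j$. There $c_j-c_{j-1}$ increases strictly through zero. By (14), the Hall number is $N_{j-1}$ to the left, and $N_j$ to the right, of the interval

$$U=\{v\in V_j:\ |c_j-c_{j-1}|\le2\delta\}.$$

As $\delta\to0$, $U$ shrinks to an interior point of $V_j$. So on $U$ we have $c_j'-c_{j-1}'\ge\gamma>0$, with $\gamma$ independent of $\delta$.

Let $v\in U$ and let $a$ maximize $|I_{N_j}|$. By (13), the main term of (12) has modulus at least $c_j-2\delta\ge c-4\delta>\kappa c$. This forces $|k|=j$ and $|\Psi_0(a-k\Lambda)|=1-O(\delta)$. Therefore $\partial_v|I_{N_j}|=c_j'+O(\delta)$ at every maximizer. The same argument applies to $N_{j-1}$.

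The amplitudes $A_N$ are Lipschitz in $v$. Wherever they are differentiable, their derivative equals this partial derivative at a maximizer. Hence, almost everywhere on $U$,

$$\partial_v(A_{N_j}-A_{N_{j-1}})\ge\gamma-O(\delta)>0,$$

and there is exactly one transition. ∎

## 5. Slight modifications of the Fermi surface

In Theorem 2, all the imperfect nesting was at our disposal. We now start from a given material, including its $t_b'$. Define

$$\|f\|_{1,\beta}=\|f\|+\|f'\|+\sup_{p\neq p'}\frac{|f'(p)-f'(p')|}{|p-p'|^\beta}.$$

A modification which is small in this norm barely changes the Fermi surface or the Fermi velocity.

Call a dispersion $t_0$ *admissible* if it has finitely many harmonics, if $t_bt_b'\ne0$, and if it has a simple zero $y_0\in(0,\pi)$ with $y_0\ne\pi/2$. The standard dispersion is admissible: it has positive slope on $(0,\pi)$ and changes sign between $0$ and $\pi/2$.

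**Theorem 3.** *Let $t_0$ be admissible, $0<\beta<1$ and $\epsilon_1>0$. Fix any integers $N_1,\dots,N_m$, and the $v_j$ and windows as above. For every large $u_0$ there is a dispersion $t$, with finitely many harmonics and $\|t-t_0\|_{1,\beta}<\epsilon_1$, such that for $v_1\le u/u_0\le v_{m+1}$:*

- *the Hall number is $N_j$ between $V_j$ and $V_{j+1}$ (for $j=m$, between $V_m$ and $v_{m+1}$);*
- *it is $N_{j-1}$ or $N_j$ inside $V_j$.*

By (4), on any fixed compact range of fields the original plateaus persist as $\epsilon_1\to0$, except near their edges. The prescribed block appears further down the cascade.

*Proof. Step 1: a perfectly nested patch.* Let $\tau=t_0'(y_0)\ne0$, and let $Y$ be the one of $[0,\pi/2]$ and $[\pi/2,\pi]$ which contains $y_0$. It suffices to consider $y\in Y$. Take $\ell$ small, with $[y_0-2\ell,y_0+2\ell]$ interior to $Y$.

On the patch $P=[y_0-\ell,y_0+\ell]$, set

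$$t_1(y_0+s)=\tau(s+s^3).$$

On each layer $\ell\le|s|\le2\ell$, let $t_1$ be $t_0$ plus a quartic polynomial. Its five coefficients are chosen to match values and slopes at both ends, and to keep the mean zero. Elsewhere on $[0,\pi]$ put $t_1=t_0$, and extend evenly.

On $P$, the difference $t_1-t_0$ and its first two derivatives are $O(\ell^2)$, $O(\ell)$ and $O(1)$. By scaling, the same bounds hold on the layers. Hence $\|t_1-t_0\|_{1,\beta}=O(\ell^{1-\beta})$. We fix $\ell$ so that this is below $\epsilon_1/2$.

*Step 2: nothing else is nested.* For $t_1$, the function $E_y(p)$ consists of finitely many pieces, each the restriction of an entire function. There are three cases.

- At least one of $y\pm p$ lies outside $P\cup(-P)$. Then $E_y$ is a polynomial plus either $t_0(y\pm p)$ or $t_0(y+p)+t_0(y-p)$. The last sum contains $-4t_b\cos y\cos p-4t_b'\cos2y\cos2p$, and $\cos y$ and $\cos2y$ never vanish together. A nonconstant trigonometric polynomial cannot be cancelled by a polynomial, so $E_y$ is not constant.
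- One of them lies in $P$ and the other in $-P$. Then $E_y'=t_1'(y+p)-t_1'(y-p)\neq0$, since the two slopes have opposite signs.
- Both lie in $P$ (for $y\in Y$, they cannot both lie in $-P$). Then $y=y_0+z$ with $|z|+|p|\le\ell$, and

$$E_y=2\tau z(1+z^2+3p^2),\qquad\Phi_y=2\tau z\,[g(p)+z^2p],\qquad g=p+p^3.$$

Thus all level sets of $E_y$ are finite, apart from the interval $|p|\le\ell$ when $y=y_0$.

*Step 3: writing on the patch.* Take $\theta$ from case (II) of Lemma 2. Add to the primitive of $t_1$ the odd periodic function $\delta W$ which equals $\theta(s)/2u_0$ at $y_0+s\in P$ and vanishes outside $P\cup(-P)$. The resulting change of the dispersion tends to zero in $C^2$ as $u_0\to\infty$. It multiplies the integrand of (2) by a phase factor whose total variation is bounded independently of $u_0$.

Put $a=2\tau u(y-y_0)$. We claim that, uniformly in $N$, $y\in Y$ and $v\in[v_1,v_{m+1}]$,

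$$I_N(y)-\frac\ell\pi K_N(a,v)\to0.\tag{15}$$

It suffices to check this along sequences with $y\to y_\infty$ and $N/u\to\nu\in[-\infty,\infty]$. If $y_\infty=y_0$, set aside the interval $|p|\le\ell$. From the rest of the circle, remove small neighborhoods of the finitely many points where $E_{y_\infty}=-\nu$. On what remains, $|E_y+N/u|$ is bounded below and $E_y'$ is bounded. Integration by parts shows that this part contributes $O(1/u)$.

If $y_\infty\ne y_0$, it follows that $I_N\to0$. Also $K_N\to0$ by (7), because $|a|\to\infty$.

If $y_\infty=y_0$, only $|p|\le\ell-|z|$ contributes in the limit. The phase there is

$$(N+az^2)p+ag(p)+\frac v2\big(\theta(p+z)+\theta(p-z)\big).$$

Along a subsequence, either $|a|\to\infty$ or $a$ is bounded. In the first case both terms of (15) vanish by (7). In the second, $az^2\to0$ and the two terms have a vanishing difference. This proves (15).

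For large $u_0$, the range of $a$ covers any bounded interval. So $(\pi/\ell)A_N$ satisfies (13), with an arbitrarily small increase of $\delta$, and (14) gives the stated Hall numbers.

Finally, replace $t-t_0$ by a Fejér mean of high order. This does not increase its norm, and by (4) it preserves the conclusion. ∎

**Corollary.** *For a Baire-generic dispersion in $C^1$, every finite block of integers occurs at arbitrarily low fields, in the sense of Theorem 3. In particular, there are infinitely many sign reversals, involving both parities.*

*Proof.* Admissible dispersions are dense. Indeed, a generic zero-mean polynomial in $\cos p$ has $t_bt_b'\neq0$, changes sign, and has only simple roots, none at $0$ or $\pm1$.

Fix a block and an integer $n$, and take $v_j=j$, $\varepsilon=1/4$. Consider the dispersions which realize this block for some $u_0>n$. They form a dense set by Theorem 3, and an open set by (3) and (4). The intersection of these countably many sets is residual. ∎

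The restriction $\beta<1$ cannot be removed. The reason is the inflection point, whose role in fixing the sign was emphasized in [8,9].

**Theorem 4.** *Let $t_0$ be the standard dispersion. There are $\epsilon_0>0$ and $u_*$ with the following property. If $t$ is $C^2$, and $t-t_0$ and its first two derivatives are bounded by $\epsilon_0$, then the Hall number is positive for all $u>u_*$.*

*Proof.* We first bound the amplitudes with $N\le0$. For $t_0$, one has $E_y=e_1\cos p+e_2\cos2p$ with $(e_1,e_2)\ne(0,0)$. Suppose that $E_y'=E_y''=0$ at some $p$.

If $\sin p\ne0$, then $e_1=-4e_2\cos p$ and $E_y''=4e_2\sin^2p$. This forces $e_1=e_2=0$, which is excluded. So $\sin p=0$. Then $x=y+p$ is an inflection point of $t_0$, and $E_y=2t_0(x)$.

The inflection condition is $t_b\cos x+4t_b'\cos2x=0$. Since $t_b>4t_b'$, it has a single root in $\cos x\in[-1,1]$, and this root is positive. Hence $\cos2x<0$ and $t_0(x)=6t_b'\cos2x<0$.

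Consequently $E_y+\nu$, $E_y'$ and $E_y''$ never vanish together for $\nu\le0$. By compactness, there is $\mu>0$ such that one of them always has modulus at least $3\mu$.

Cut the circle into a fixed number of arcs on which each of the three varies by at most $\mu$. For $\epsilon_0\le\mu/2$, one of the three perturbed functions has modulus at least $\mu$ throughout each arc. Applying (6) with $k=1$, 2 or 3, and $\nu=N/u$, we obtain for $u\mu\ge1$

$$A_N\le C_1u^{-1/3}\qquad(N\le0),\tag{16}$$

where $C_1$ depends only on $t_0$.

Next we bound $A$ from below. Let $y$ be the inflection point of $t_0$, and put $r=(\epsilon_0u)^{-1/3}$. For the perturbed dispersion, $E_y'(0)=0$ by symmetry. For large $u$, also $|E_y''|\le3\epsilon_0$ on $|p|\le r$. On this interval, therefore, $u|\Phi_y(p)-E_y(0)p|\le1/2$.

Let $w(p)=(1-|p|/r)_+$. The Fourier transform of $w$ is nonnegative. So the Fourier coefficients $d_n$ of $w(p)e^{-iuE_y(0)p}$ are nonnegative, and their sum is $w(0)=1$. It follows that

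$$A\ge\sum_nd_nI_n=\big\langle w\,e^{iu[\Phi_y-E_y(0)p]}\big\rangle\ge\frac{r\cos(1/2)}{2\pi}>\frac18(\epsilon_0u)^{-1/3}.$$

For $\epsilon_0<(8C_1)^{-3}$ this exceeds (16), so no $N\le0$ can be a maximizer. ∎

## 6. Conclusion

At weak coupling, the Quantized Nesting Model places only one constraint on the beginning of a cascade: it starts with $N=0$. Sign reversals can involve any integer, in any order. The restriction to even phases and the fragility of the negative ones, found in [8,9], belong to the particular dispersions studied there. What remains of the parity rule, for nesting spoiled by even harmonics, is the sharp bound 0.791 on odd amplitudes.

Around the standard Fermi surface, the threshold is the curvature. If it is nearly unchanged, the low-field sign is protected. If only the shape and the Fermi velocity are nearly unchanged, any block of plateaus is possible.

These are existence results within the model (1), without umklapp scattering or interlayer hopping. The constructions may require many harmonics and very low transition temperatures, and the coupling below which Lemma 1 applies depends on the dispersion. We do not claim that the Bechgaard salts have such Fermi surfaces, nor do we decide whether four harmonics suffice for an odd reversal. The results do show that an odd negative plateau would not, by itself, contradict the nesting picture.
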